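\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand\br{\mathbf{r}}
\newcommand\bq{\mathbf{q}}
\newcommand\bk{\mathbf{k}}
\newcommand\bx{\mathbf{x}}
\newcommand\bv{\mathbf{v}}
\newcommand\bn{\boldsymbol{\nu}}
\newcommand\elim{\epsilon_{\mathrm{lim}}}
\newcommand\eb{\bar\epsilon}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cT{\mathcal{T}}
\newcommand\EE{\mathbb{E}}

\begin{document}
\title{Pointed tips of self-bound droplets in dipolar molecular gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Microwave dressing gives polar molecules two independent dipolar strengths, $\epsilon_0$ and $\epsilon_2$, and their self-bound droplets have been classified as prolate, oblate, or triaxial. We show that the triaxial class contains a further shape transition. Within extended Gross-Pitaevskii theory, and away from the prolate axes, we prove that a large droplet is a single flat layer and find the $N^{4/5}$ correction to its bulk energy. The limiting shape depends on one anisotropy ratio $\kappa\ge1$. It is a spheroid for $\kappa=1$ and is otherwise never an ellipsoid. Its ends cannot be corners when $\kappa<4$, and cannot have a tangent when $\kappa>4$. The transition lies at $|\epsilon_2|/\epsilon_0=\sqrt3/7$ and its symmetry images.
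\end{abstract}
\maketitle

\section{Introduction}
Microwave shielding has made it possible to condense polar molecules \cite{Bigagli} and to observe their self-bound droplets \cite{Zhang}. In the dilute regime, quantum fluctuations can balance the dipolar attraction \cite{Petrov,Wachtler}, as they do for magnetic atoms \cite{Schmitt}. Elliptical polarization adds a second dipolar strength, so the interaction need not have a symmetry axis.

Baillie \cite{Baillie} showed that coordinate permutations act on the two strengths as the group $D_3$, and used this to sort droplets into prolate, oblate, and triaxial shapes. That work also gave the bulk energy and density from the extended Gross-Pitaevskii equation (eGPE), and a Gaussian estimate of the limiting aspect ratio in one triaxial case. Later studies refined the ansatz \cite{Tang} and simulated the strongly interacting gas \cite{Ciardi,Melero}, with Ref.~\cite{Ciardi} finding a single disk lower in energy than a stack. These treatments of the shape are numerical or variational. Existence of eGPE ground states has been proved for the ordinary dipolar interaction \cite{Triay,Luo}.

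Related shape problems are known elsewhere. The energy of a flat elastic inclusion scales as the $4/5$ power of its volume \cite{KnupferKohn}, and a needle limit has been derived for magnetic domains \cite{KnupferStantejsky}. Anisotropic surface or edge energies can give corners to crystals \cite{Herring} and plate-like precipitates \cite{Khachaturyan}, and classical drops form conical tips in strong fields \cite{Li}. In contrast, the planar nonlocal one-phase problem, which is close to the one we obtain below, has smooth free boundaries when its kernel is positive \cite{RosOtonWeidner}.

In this work, we reduce the eGPE at large molecule number $N$ to a planar shape problem, without using an ansatz. This gives the energy beyond the bulk term and the limiting density. We then prove that the ends of the droplet change character at an exactly known anisotropy, which adds six boundaries to the classification of Ref.~\cite{Baillie}. The proofs are in the appendices.

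\section{Interaction}
We take a contact interaction $g_s=4\pi\hbar^2a_s/m$ with $a_s>0$, and a dipolar interaction with Fourier transform $g_s\bar U(\bk)$, where \cite{Baillie}
\begin{align}
\bar U=\epsilon_0\Bigl(\frac{3k_z^2}{k^2}-1\Bigr)-\sqrt3\,\epsilon_2\frac{k_x^2-k_y^2}{k^2}.
\end{align}
A permutation of the coordinates brings any parameters into the sector $0\le\epsilon_2\le\sqrt3\epsilon_0$. There
\begin{align}
\bar U=-\elim+\frac{\alpha k_y^2+\beta k_z^2}{k^2},
\end{align}
with $\elim=\epsilon_0+\sqrt3\epsilon_2$, $\alpha=2\sqrt3\epsilon_2$, and $\beta=3\epsilon_0+\sqrt3\epsilon_2$. The thin direction of the droplet will be $x$, and we call $z$ the long axis.

\emph{Anisotropy--} The ratio
\begin{align}
\kappa=\frac\beta\alpha=\frac12+\frac{\sqrt3\,\epsilon_0}{2\epsilon_2}\label{e:kappa}
\end{align}
labels directions in parameter space up to $D_3$. The oblate axes have $\kappa=1$, the line $\epsilon_0=0$ and its images have $\kappa=2$, and $\kappa\to\infty$ at the prolate axes. We assume throughout that $\kappa<\infty$ and $\eb\equiv\elim-1>0$.

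\section{\protect\lowercase{e}GPE}
In free space, with density $n=|\psi|^2$, the energy is
\begin{align}
E={}&\int d\bx\Bigl[\frac{\hbar^2|\nabla\psi|^2}{2m}+\frac25\gamma_{\rm QF}n^{5/2}\Bigr]\notag\\
&+\frac{g_s}2\int\frac{d\bk}{(2\pi)^3}(1+\bar U)|\hat n|^2 .
\end{align}
Here $\gamma_{\rm QF}=32g_sa_s^{3/2}\mathcal Q_5/3\sqrt\pi$, and $\mathcal Q_5$ is the real part of the angular average of $(1+\bar U)^{5/2}$ \cite{Lima,Baillie}. We may take $\psi\ge0$. The bulk density and energy per molecule are \cite{Baillie}
\begin{align}
n_0=\Bigl(\frac{5g_s\eb}{6\gamma_{\rm QF}}\Bigr)^2,\qquad e_\infty=-\frac{g_s\eb n_0}6 .
\end{align}

We measure density in units of $n_0$ and length in units of $\xi=(4\pi a_s\eb n_0)^{-1/2}$. The norm becomes $M=N/N_0$, with $N_0=n_0\xi^3=8\mathcal Q_5/(5\pi^2\eb^{5/2})$. Then $E=Ne_\infty+6|e_\infty|N_0\cE$ exactly, where $\cE=S+D$ and
\begin{align}
S&=\int d\bx\,\bigl[\tfrac12|\nabla\psi|^2+W(\psi)\bigr],\\
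D&=\frac1{2\eb}\int\frac{d\bk}{(2\pi)^3}\frac{\alpha k_y^2+\beta k_z^2}{k^2}|\hat n|^2,\label{e:D}\\
W&=\tfrac16\psi^2(1-\psi)^2(1+2\psi).
\end{align}
Both $S$ and $D$ are non-negative. The local part has the same form as for a Bose mixture \cite{Petrov}, with surface tension
\begin{align}
\sigma=\int_0^1\sqrt{2W}\,d\psi=\frac{3+\sqrt3}{35}.
\end{align}

\section{Variational}
Write $\bx=(x,\br)$ and $\bk=(k_x,\bq)$. For a function $h$ on the plane, define
\begin{align}
A(\bq)&=\frac{\kappa^{-1/2}q_y^2+\kappa^{1/2}q_z^2}{|\bq|},\\
\cA[h]&=\int\frac{d\bq}{(2\pi)^2}A(\bq)|\hat h|^2=\langle h,Ah\rangle .
\end{align}
A flat layer with column density $h$ has $D=(2\sigma/b)\cA[h]$, where $b=8\sigma\eb/\sqrt{\alpha\beta}$, and a surface energy of $2\sigma$ per unit area. The two energies balance at the thickness and lateral size
\begin{align}
T=(b^2M)^{1/5},\qquad R=(M^2/b)^{1/5},\label{e:TR}
\end{align}
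which obey $TR^2=M$ and $T^2=bR$. A layer of thickness $Th(\br/R)$ then has $\cE\approx2\sigma R^2J[h]$, with
\begin{align}
J[h]=|\Omega|+\cA[h],\qquad\Omega=\{h>0\},\label{e:J}
\end{align}
where $|\Omega|$ is the area. Let $J_\kappa$ be the infimum of $J$ over all $h\ge0$ with $\int h=1$. We show in Appendix~\ref{s:planar} that minimizers exist and have bounded support.

For $\kappa=1$, symmetric decreasing rearrangement preserves $|\Omega|$ and $\int h$, and lowers $\cA$ strictly unless $h$ is already a translate of its rearrangement (Theorem A.1 of Ref.~\cite{Frank}). So $\Omega$ is a disk, in which $Ah$ is constant by Lemma 4 below. Since $\sqrt{-\nabla^2}\,(1-r^2)_+^{1/2}=\pi/2$ in the unit disk \cite{Getoor}, optimizing the radius gives
\begin{align}
h&=\frac3{2\pi r_0^2}\Bigl(1-\frac{r^2}{r_0^2}\Bigr)_+^{1/2},\qquad r_0=\Bigl(\frac9{8\pi}\Bigr)^{1/5},\label{e:spheroid}
\end{align}
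and $J_1=5\pi r_0^2/3\approx3.472$. This is the column density of a uniform spheroid.

For general $\kappa$, the Cauchy-Schwarz and Kantorovich inequalities place $A(\bq)$ between $2\sqrt\kappa/(1+\kappa)$ and $1$ times $(q_y^2/\kappa+\kappa q_z^2)^{1/2}$. An area-preserving stretch turns this last symbol into $|\bq|$, and multiplying $\cA$ by $c$ multiplies the infimum by $c^{2/5}$. Hence
\begin{align}
\Bigl(\frac{2\sqrt\kappa}{1+\kappa}\Bigr)^{2/5}J_1\le J_\kappa\le J_1 .\label{e:bounds}
\end{align}
At $\kappa=2$ the bounds differ by less than $2.4\%$.

If $h$ is restricted to have similar ellipses as its contours, their best aspect ratio $\lambda$ minimizes the average of $A(\lambda^{1/2}\cos\phi,\lambda^{-1/2}\sin\phi)$ over $\phi$. At $\kappa=2$ this reproduces the elliptic-integral equation of Ref.~\cite{Baillie}, with root $\lambda\approx1.964$.

\section{Results}
\emph{Theorem 1 (energy and limiting density)--} Let $E(N)$ be the infimum of the eGPE energy at fixed $\epsilon_0,\epsilon_2$. As $N\to\infty$,
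\begin{align}
\frac{E(N)}{N|e_\infty|}=-1+\frac{12\sigma J_\kappa+o(1)}{(b^2N/N_0)^{1/5}}.\label{e:EN}
\end{align}
Take any sequence of states with $E-E(N)=o(N^{4/5})$, such as ground states. After translations and along a subsequence, the probability densities $R^3n(R\bx)/M$ converge weakly to $\delta(x)h(\br)$, where $h$ minimizes $J$.

The difficulty is to exclude stacked, bent, or fragmented states. We do this with an exact identity. Let $Z_x$ be a planar Cauchy process, so that $\EE\,e^{i\bq\cdot(Z_x-Z_{x'})}=e^{-|\bq||x-x'|}$ \cite{Spitzer}. Shift each plane of constant $x$ sideways by $Z_x$ and form the column density,
\begin{align}
h_Z(\br)=\int dx\,n(x,\br-Z_x).
\end{align}
The $k_x$ integral in Eq.~\eqref{e:D} produces the kernel $e^{-|\bq||x-x'|}/2|\bq|$. Therefore, for every density,
\begin{align}
D=\frac{2\sigma}b\,\EE\,\cA[h_Z].\label{e:cauchy}
\end{align}
The dipolar energy of any configuration is thus an average over single layers. Appendix~\ref{s:largeN} shows that the shifts do not increase the area to leading order.

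\emph{Tips--} We call the boundary of the support of a minimizer its \emph{rim}, and a point of the support where $z$ is largest or smallest a \emph{tip}. Let $\Gamma$ be a closed sector with vertex at a rim point $P$ and opening $\omega\in[0,\pi]$. We say that $\Gamma$ is the \emph{tangent sector} at $P$ if the following holds for every $\eta>0$. In some disk about $P$, and up to null sets, $\Omega$ contains the points of $\Gamma$ at an angle greater than $\eta$ from its edges, and no points at an angle greater than $\eta$ from $\Gamma$. The rim then has a \emph{tangent} if $\omega=\pi$, a \emph{corner} if $0<\omega<\pi$, and a \emph{cusp} if $\omega=0$.

\emph{Theorem 2 (shape transition)--} Let $h$ minimize $J$.

(a) Wherever the rim has a tangent, its unit normal $\bn$ obeys
\begin{align}
A(\bn)=\kappa^{-1/2}\nu_y^2+\kappa^{1/2}\nu_z^2\le2.\label{e:allowed}
\end{align}
In particular, for $\kappa>4$ the rim has no tangent at any tip.

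(b) For $\kappa<4$ no tip is a corner. For $\kappa<9/4$ the rim has no corner anywhere.

(c) The rim has no cusp. For $\kappa>1$, $h$ is not the column density of a uniform ellipsoid.

By Eq.~\eqref{e:kappa}, the pointed regime $\kappa>4$ is
\begin{align}
0<|\epsilon_2|<\frac{\sqrt3}7\,\epsilon_0
\end{align}
together with its $D_3$ images. It extends $13.9^\circ$ to either side of each prolate axis (Table~\ref{t:shapes}).

\begin{table}
\caption{\label{t:shapes}Limiting shape of a large droplet. The angle is measured from the nearest prolate axis in the $(\epsilon_0,\epsilon_2)$ plane.}
\begin{ruledtabular}
\begin{tabular}{lll}
Anisotropy & Angle & Shape\\ \hline
$\kappa=1$ & $60^\circ$ & spheroid, Eq.~\eqref{e:spheroid}\\
$1<\kappa<4$ & $13.9^\circ$ to $60^\circ$ & no corner at the tips\\
$\kappa>4$ & $0^\circ$ to $13.9^\circ$ & no tangent at the tips
\end{tabular}
\end{ruledtabular}
\end{table}

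Theorem 2 assumes no regularity of the rim. Suppose now that near a tip the rim consists of two arcs that are continuously differentiable up to the tip. Then they join with a common tangent for $\kappa<4$ and form a corner for $\kappa>4$. In the latter case, Eq.~\eqref{e:allowed} on each arc bounds the opening:
\begin{align}
0<\omega\le2\arcsin\sqrt{\frac{2\sqrt\kappa-1}{\kappa-1}}.
\end{align}
For example, the tip is sharper than a right angle at $\kappa=16$.

The mechanism is a loss of stiffness of the rim. Near a straight rim, $h$ grows as the square root of the distance, like the opening of a crack. If the rim is displaced by a small $\zeta$ and the thickness relaxes, the energy changes by (Appendix~\ref{s:tangent})
\begin{align}
\Delta J=\Bigl(\frac1{A(\bn)}-\frac12\Bigr)\int\frac{dq}{2\pi}|q||\hat\zeta(q)|^2,\label{e:stiff}
\end{align}
where $q$ is the wavenumber along the rim. For $\kappa=1$ this is Rice's crack-front stiffness \cite{Rice}. For $\kappa>4$ it is negative on a rim facing along $z$. The transition is distinct from the onset of in-plane repulsion, which occurs at $\kappa=2$ [see Eq.~\eqref{e:K}].

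The limit is approached slowly. For $(\epsilon_0,\epsilon_2)=(-1.5,0)$ and $N=5000$, the correction in Eq.~\eqref{e:EN} is about $0.9$, so the expansion is not quantitative at that number. At finite $N$ the wavefunction is smooth, and the tips become singular only on the scale $R$ as $N\to\infty$.

\section{Conclusions}
We derived the limiting shape problem for self-bound molecular droplets at all non-prolate interactions, and with it the leading correction to the bulk energy. We solved the problem on the oblate axes and bounded its energy elsewhere. We then showed that the triaxial droplets divide into two classes at $\kappa=4$, with singular tips on the prolate side.

Several questions remain. We have not proved that the rim is piecewise smooth or that the minimizer is unique for $\kappa>1$, and we have not determined the exact opening angle or the behavior at $\kappa=4$ itself. All results concern the eGPE, and so apply only in the dilute regime. A numerical study along a path of increasing $\epsilon_2/\epsilon_0$ could establish how many molecules are needed to resolve the tips.

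\appendix
\section{Planar functional\label{s:planar}}
Below, $C$ and $c$ denote positive constants, $B_L$ is a disk of radius $L$, and $\chi_L$ is a standard smooth cutoff equal to $1$ on $B_L$ and $0$ outside $B_{2L}$. A prime on a function means evaluation at $\br'$. In real space,
\begin{align}
\cA[f]&=\frac12\iint K(\br-\br')(f-f')^2,\notag\\
K(\br)&=\frac{3A(\br/r)-\kappa^{1/2}-\kappa^{-1/2}}{2\pi r^3}.\label{e:K}
\end{align}
The kernel changes sign when $\kappa>2$, so we use only $|K|\le C/r^3$ and $A\ge c|\bq|$. These make $\cA$ comparable to the squared $H^{1/2}$ seminorm, and $\|f\|_4^2\le C\cA[f]$. Expanding the square gives the usual localization formula (cf.\ Ref.~\cite{LiebYau}),
\begin{align}
\cA[\chi f]&=\langle\chi^2f,Af\rangle+\cC_\chi[f],\label{e:loc}\\
\cC_\chi[f]&=\frac12\iint K(\br-\br')\,ff'(\chi-\chi')^2.\notag
\end{align}
Since $\int h\le|\Omega|^{3/4}\|h\|_4$, we have $J_\kappa>0$. The scaling $h\to L^{1/2}h(\br/L)$ then gives, for all $h\ge0$,
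\begin{align}
J[h]\ge J_\kappa\Bigl(\int h\Bigr)^{4/5}.\label{e:ineq}
\end{align}

\emph{Lemma 1--} For $0<\eta<1$ and $\eta'=\eta e^{-\pi/2\eta}$, there is a Lipschitz function $0\le\cT(u)\le u$, zero for $u\le\eta'$ and equal to $u$ for $u\ge\eta$, such that $\cA[\cT(g)]\le(1+C\eta^2)\cA[g]$ for $g\ge0$.

\emph{Proof.} Let $\phi(u)$ rise from $0$ to $\pi/2$ on $[\eta',\eta]$ with $u\,d\phi/du=\eta$. Put $\cT=u\sin\phi$ and $\tilde\cT=u\cos\phi$. For two values $u,u'$, the squared differences of $\cT$ and $\tilde\cT$ sum to $(u-u')^2+2uu'[1-\cos(\phi-\phi')]$. The last term is at most $\eta^2uu'\ln^2(u/u')\le\eta^2(u-u')^2$. Insert this in Eq.~\eqref{e:K} and drop $\cA[\tilde\cT(g)]\ge0$. $\square$

If $m=\int_{O^c}g$ for some set $O$, we also have
\begin{align}
|\{\cT(g)>0\}|&\le|O|+m/\eta',\notag\\
\|g-\cT(g)\|_1&\le\eta|O|+m.\label{e:trunc}
\end{align}

\emph{Lemma 2--} If $h_j\ge0$, $\int h_j\to1$, and $J[h_j]\to J_\kappa$, then after translations a subsequence converges in $L^1$ to a minimizer.

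\emph{Proof.} We use concentration compactness \cite{Lions}. The sequence is bounded in $H^{1/2}$. Summing over unit squares $Q$ gives $\int h_j^3\le C\sup_Q\|h_j\|_{L^2(Q)}$, while $\int h_j\le|\Omega_j|^{2/3}\|h_j\|_3$. So after translations a subsequence converges in $L^2_{\rm loc}$ and almost everywhere to some $h$ with $V=\int h\in(0,1]$.

Split $h_j$ with cutoffs $\chi^2+\tilde\chi^2=1$ that vary only on $B_{2L}\setminus B_L$. By Eq.~\eqref{e:loc} this changes $\cA$ by $O(1/L)$. The area counted twice lies in the annulus. Along a subsequence its limit in $j$ is summable over dyadic $L$, and so tends to zero. Equation~\eqref{e:ineq} for the two parts gives $1\ge V^{4/5}+(1-V)^{4/5}$. Thus $V=1$ and the convergence is in $L^1$. Both terms of $J$ are lower semicontinuous. $\square$

From now on $h$ is a minimizer and $\mu=2J_\kappa/5$. Using $(1+t\chi)h$ and $(1-\chi)h$ in Eq.~\eqref{e:ineq} gives, for Lipschitz $0\le\chi\le1$,
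\begin{align}
\langle\chi h,Ah\rangle&=\mu\int\chi h,\label{e:EL}\\
|\Omega\cap\{\chi=1\}|&\le\cA[\chi h]+\frac\mu2\int\chi h.\label{e:cut}
\end{align}

\emph{Lemma 3--} There is $c>0$ with the following property. Let $F$ be a closed set, $0<d\le1$, and $F_d$ the $d$-neighborhood of $F$. Then $h=0$ on $F$ provided that
\begin{align}
\int_{F_d}\Bigl(\frac{h^2}{d^3}+\frac h{d^{5/2}}\Bigr)\le c,\quad
\sup_{\br\in F_d}\int\frac{d^{1/2}h'\,d\br'}{(d+|\br-\br'|)^3}\le1.\notag
\end{align}

\emph{Proof.} Rescale to $d=1$, which only decreases $\mu$, and use De Giorgi iteration. Let $d_j=2^{-j}$ and $m_j=\int_{F_{d_j}}(h+h^2)$. Take $\chi=1$ on $F_{d_{j+1}}$ and $\chi=0$ outside $F_{3d_j/4}$, with gradient $O(2^j)$. In $\cC_\chi[h]$, pairs of points inside $F_{d_j}$ contribute $O(2^jm_j)$. The other pairs are at least $d_j/4$ apart and contribute $O(8^jm_j)$ by the second hypothesis. Equations~\eqref{e:loc}, \eqref{e:EL}, and \eqref{e:cut} give
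\[\cA[\chi h]+|\Omega\cap F_{d_{j+1}}|\le C8^jm_j.\]
The H\"older and Sobolev inequalities then give $m_{j+1}\le C(8^jm_j)^{5/4}+C(8^jm_j)^{3/2}$. So $m_j\to0$ if $m_0$ is small. $\square$

By Lemma 2, suitably centered minimizers have uniformly small tails in $L^1$, and hence in $L^2$ by the $L^4$ bound. Lemma 3 with $d=1$ and $F=\{r\ge L\}$ shows that their supports have uniformly bounded diameter.

\emph{Lemma 4--} If $h>0$ almost everywhere in an open set $O$, then $Ah=\mu$ in $O$.

\emph{Proof.} A variation $\varphi$ supported in $O$ with $h+\varphi\ge0$ cannot increase the area, so $\langle\varphi,Ah\rangle\ge\mu\int\varphi$. Let $\Delta_\bv f=f(\cdot+\bv)-f$ and $\chi\in C_c^\infty(O)$, with $0\le\chi\le1$. For small $\bv$ the choice $\varphi=-\frac12\Delta_{-\bv}(\chi^2\Delta_\bv h)$ is allowed, and Eq.~\eqref{e:loc} gives
\[\cA[\chi\Delta_\bv h]\le C\|\Delta_\bv h\|_{L^2({\rm supp}\,\chi)}\|\Delta_\bv h\|_2.\]
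The right side is $O(|\bv|)$, so $h\in H^s_{\rm loc}(O)$ for $s<1$. The right side is therefore $O(|\bv|^{5/4})$, so $h\in H^1_{\rm loc}(O)$. Thus $Ah\in L^2_{\rm loc}(O)$, and Eq.~\eqref{e:EL} says that $h(Ah-\mu)=0$ there. $\square$

\section{Large $N$ limit\label{s:largeN}}
Equation~\eqref{e:EN} is equivalent to $\inf\cE=2\sigma R^2[J_\kappa+o(1)]$.

\emph{Upper bound--} Mollify a minimizer, apply Lemma 1 and Eq.~\eqref{e:trunc}, and rescale. This gives a compactly supported Lipschitz $g\ge0$ with $\int g=1$ and $J[g]$ arbitrarily close to $J_\kappa$. Choose a Lipschitz $f$ rising from $0$ to $1$ on an interval $[0,l]$, and constant outside it, whose one-dimensional energy is arbitrarily close to $\sigma$. Set
\[\psi=f\bigl(\tfrac12Tg(\br/R)-|x|\bigr).\]
Since $T/R\to0$, $S$ is at most $2\sigma R^2|\{g>0\}|$ up to an arbitrarily small relative error.

The column density is $h_c=\Theta(Tg)$, where $\Theta(u)=2\int_0^{u/2}f^2$ is $1$-Lipschitz and $|\Theta(u)-u|\le2l$. So $h_c(R\br)/T\to g$ uniformly, with bounded gradient and fixed support, and hence in $H^{1/2}$. Write $n=h_c\delta(x)+\partial_xF$, with $F=-{\rm sgn}(x)\int_{|x|}^\infty n\,dx'$. Then $|\nabla_\br F|=O(T/R)$ on a volume $O(TR^2)$, so
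\[D[\partial_xF]\le C\|\nabla_\br F\|_2^2=O(T^3)=o(R^2).\]
Therefore $D=2\sigma R^2(\cA[g]+o(1))$. The norm is $M[1+O(1/T)]$ and is continuous in $M$, so every large norm is reached.

\emph{Lateral shifts--} Now take any state with $\cE=O(R^2)$. Put $\Sigma(\psi)=\int_0^{\min(\psi,1)}\sqrt{2W}$ and $u=\Sigma(\psi)/\sigma\in[0,1]$. Then $\int|\nabla u|\le S/\sigma$ \cite{Modica}, and $(u-\psi)^2+(u-n)^2\le CW$. Let $G_L$ be a normalized three-dimensional Gaussian of width $L$. Since $\|u-G_L*u\|_2^2\le\|u-G_L*u\|_1\le CLS$,
\[\|\psi-G_L*n\|_2^2\le C(1+L)S.\]
Equation~\eqref{e:D} with $\alpha>0$ gives $\|\nabla_\br G_L*n\|_2^2\le CD/L^2$. For a lateral shift $\bv$, take $L=|\bv|^{2/3}$ to find $\|\Delta_\bv\psi\|_2^2\le C\cE(1+|\bv|^{2/3})$. Hence
\begin{align}
\|\Delta_\bv n\|_1\le CMT^{-1/2}(1+|\bv|^{1/3}).\label{e:shift}
\end{align}

\emph{Lower bound--} Cut the $x$ axis into intervals $I_j=[x_j,x_{j+1}]$ of length $\ell=T^{5/4}$, with a uniformly random offset independent of $Z$. Fix $0<\eta<1$, and let $O_j$ be the set of $\br$ for which $\psi\ge1-\eta$ somewhere on $I_j$. Each such column has energy at least $2\Sigma(1-\eta)$ minus the values of $\Sigma(\psi)$ at its two ends. Since $\Sigma(\psi)\le n$, averaging over the offset gives
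\[2\Sigma(1-\eta)\,\EE\sum_j|O_j|\le S+2M/\ell=S+o(R^2).\]
In all other columns $W\ge\eta^2n/6$, so their total norm is at most $6S/\eta^2=o(M)$.

Let $O_Z=\bigcup_j(O_j+Z_{x_j})$. For each $x\in I_j$, the increment $Z_x-Z_{x_j}$ has the law of $Z_U$ with $U$ uniform on $[0,\ell]$, and $\EE|Z_U|^{1/3}\le C\ell^{1/3}$. By Eq.~\eqref{e:shift}, replacing $Z_x$ by $Z_{x_j}$ changes $h_Z$ by $O(MT^{-1/12})$ in mean $L^1$ norm. After that replacement, only the other columns contribute outside $O_Z$. Thus $\EE\int_{O_Z^c}h_Z=o(M)$.

Set $g=h_Z(R\br)/T$, so that $\int g=1$, and $\tilde g=\cT(g)$. Apply Eq.~\eqref{e:cauchy}, Lemma 1, and Eq.~\eqref{e:trunc} with $O=O_Z/R$. Letting $\eta\to0$ sufficiently slowly gives
\begin{align}
\EE J[\tilde g]\le\frac{\cE}{2\sigma R^2}+o(1),\qquad\EE\|g-\tilde g\|_1\to0.\label{e:lower}
\end{align}
By Eq.~\eqref{e:ineq}, $J[\tilde g]\ge J_\kappa(1-\|g-\tilde g\|_1)$. This proves Eq.~\eqref{e:EN}.

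\emph{Convergence--} For the states in Theorem 1, Eq.~\eqref{e:lower} forces $J[\tilde g]\to J_\kappa$ in probability. By Lemma 2, the $L^1$ distance from $g$ to the set of minimizers tends to zero in probability.

Measure all lengths in units of $R$, which preserves the law of $Z$. Draw two independent points $(x,\br)$ and $(x',\br')$ from the normalized density. Given $Z$, the points $\br+Z_x$ and $\br'+Z_{x'}$ are independent samples of $g$. The minimizers have diameter less than some $L$, so the probability that these samples are more than $L$ apart tends to zero. That probability is at least that of $|x-x'||Z_1|>L$, because the Cauchy density is radially decreasing. Hence $x-x'\to0$ in probability.

After a translation, $x\to0$ and $Z_x-Z_0\to0$ in probability. So $g$ and the unshifted column density become weakly close, and Lemma 2 completes the proof of Theorem 1.

\section{Magnifying the rim\label{s:blow}}
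We use a rescaling argument of the type in Ref.~\cite{RosOtonSerra}. If $\|f\|_{L^2(B_L)}\le CL^\theta$ for $L\ge1$, with $\theta<2$, then splitting the pairs at radius $4L$ gives
\begin{align}
|\cC_{\chi_L}[f]|\le CL^{2\theta-1}.\label{e:growth}
\end{align}

\emph{Lemma 5--} Let the rim have tangent sector $\Gamma$ at the origin, and fix $\theta\in(\frac32,2)$. There are $d_j\to0$ and $m_j>0$ with $d_j/m_j\to0$ such that $H_j=h(d_j\br)/m_j$ converges in $H^{1/2}_{\rm loc}$ and in $L^1((1+r)^{-3}d\br)$. The limit $H\ge0$ is nonzero, vanishes outside $\Gamma$, obeys $AH=0$ inside $\Gamma$, and has
\begin{align}
\|H\|_{L^2(B_L)}\le L^\theta,\quad\cA[\chi_LH]\le CL^{2\theta-1}\quad(L\ge1).\label{e:H}
\end{align}

\emph{Proof.} The function $\phi(d)=d^{-\theta}\|h\|_{L^2(B_d)}$ is unbounded as $d\to0$. Otherwise Lemma 3, with $F$ the closed disk of small radius $d$, would make $h$ vanish near the origin. Let $d_j$ maximize $\phi$ on $[1/j,\infty)$, and put $m_j=\phi(d_j)d_j^{\theta-1}$. Then $\|H_j\|_{L^2(B_L)}\le L^\theta$ for $L\ge1$, with equality at $L=1$.

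Each $H_j$ obeys Eq.~\eqref{e:EL} with $\mu_j=\mu d_j/m_j\to0$. By Eqs.~\eqref{e:loc} and \eqref{e:growth} the sequence is bounded in $H^{1/2}_{\rm loc}$. So a subsequence converges in $L^2_{\rm loc}$ and in the weighted $L^1$ norm, to a nonzero $H$ supported in $\Gamma$. Lemma 4 gives $AH=0$ inside $\Gamma$.

Translating into $\Gamma$ and mollifying shows that $\chi_L^2H$ is an admissible test function. Hence $\cA[\chi_LH]=\cC_{\chi_L}[H]=\lim\cA[\chi_LH_j]$, and the convergence is strong. $\square$

A nonzero $H$ cannot be supported on a ray, so there are no cusps.

\emph{Factorization--} Let $X$ be the coordinate along a unit vector $\bn$ and $Y$ the perpendicular coordinate, with wavenumbers $p$ and $q$. The quadratic form $|\bq|A(\bq)$ has unit determinant, so it equals $A(\bn)[(p+\tau q)^2+\rho^2q^2]$ for some real $\tau$, where $\rho=1/A(\bn)$. With $s=ip$ we obtain the Wiener-Hopf factorization
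\begin{align}
A=A(\bn)|A_+|^2,\qquad A_+(s,q)=\frac{s+i\tau q+\rho|q|}{(s+|q|)^{1/2}}.\label{e:WH}
\end{align}
We will need the inverse Laplace transform of $(s+b_2)^{1/2}/(s+b_1)$, which is
\begin{align}
\frac{e^{-b_2X}}{\sqrt{\pi X}}+(b_2-b_1)\sqrt{\frac X\pi}\int_0^1\frac{du}{\sqrt u}\,e^{-X[b_2u+b_1(1-u)]}.\label{e:laplace}
\end{align}

\section{Stability of a tangent\label{s:tangent}}
Let $\Gamma=\{X\ge0\}$, and take $\theta=7/4$ in Lemma 5.

\emph{The limit is one-dimensional--} Differences of $H$ along $Y$ solve the same linear problem as $H$. If a solution $f$ has growth exponent $\theta$, then $\cA[\chi_Lf]\le CL^{2\theta-1}$, so its differences have exponent $\theta-\frac12$. Fourth differences of $H$ have exponent $-\frac14$ and vanish. Thus $H$ is a polynomial in $Y$.

Its leading coefficient vanishes for $X<0$ and is annihilated by $|\partial_X|$ for $X>0$. Extend it harmonically to a half-plane, and map that to a quadrant by the complex square root. The extension has finite local Dirichlet energy, with a Dirichlet condition on one side and a Neumann condition on the other. It reflects to an entire harmonic function of growth at most $3/2$, which must be linear. So the coefficient is a multiple of $h_0=X_+^{1/2}$.

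The function $h_0$ has growth exponent $\frac32$, whereas any difference of $H$ has exponent at most $\frac54$. The polynomial therefore has degree zero, and $H=c_0h_0$ with $c_0>0$.

\emph{The limit is minimal--} After rescaling, the area has weight $\Lambda_j=d_j/m_j^2$ relative to $\cA$. These weights are bounded, by Eq.~\eqref{e:cut} and because the rescaled sets $\Omega$ converge locally to a half-plane. Pass to a limit $\Lambda$.

Let $\Psi$ be a diffeomorphism equal to the identity outside a bounded set. Apply Eq.~\eqref{e:ineq} to $H_j\circ\Psi$ in the original units. The term from the change of $\int h$ is $O(\mu_j)$, and Lemma 5 lets us take the limit. The changes under $H\to H\circ\Psi$ therefore obey
\begin{align}
\Delta\cA+\Lambda\,\Delta|\Omega|\ge0,\label{e:min}
\end{align}
where $\Delta\cA=\cA[f]+2\langle f,AH\rangle$ with $f=H\circ\Psi-H$.

\emph{Second variation--} Shear $Y\to Y-2\tau X$, which preserves areas and $h_0$. This replaces $A_+$ by $\tilde A_+=A_+(s-2i\tau q,q)$. At large $s$,
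\begin{align}
\tilde A_+=s^{1/2}\Bigl[1+\frac{(\rho-\frac12)|q|}s+O(s^{-2})\Bigr].\label{e:expand}
\end{align}
The remainder $B=|\tilde A_+|^2-|p|$ obeys $|B|\le Cq^2/\sqrt{p^2+q^2}$, so $|\langle f,Bf\rangle|\le C\|\partial_Yf\|_{4/3}^2$.

Take $\Psi=(X-t\zeta(X,Y),Y)$ with $\zeta\in C_c^\infty$. The new rim $X_t(Y)$ solves $X_t=t\zeta(X_t,Y)$, and $\Delta|\Omega|=-\int X_t\,dY$. We treat the $|p|$ part line by line. Let $\partial^{1/2}$ be the causal operator with symbol $s^{1/2}$, for which $\partial^{1/2}h_0=\sqrt\pi/2$ on $X>0$. The function $\partial^{1/2}(h_0\circ\Psi)$ vanishes for $X<X_t$, and $\int\partial^{1/2}(h_0\circ\Psi-h_0)\,dX=0$. Completing the square shows that the energy on each line changes by exactly
\[\frac\pi4X_t+\int dX\,\bigl|\partial^{1/2}[h_0\circ\Psi-h_0(X-X_t)]\bigr|^2.\]
The last term and the $B$ part are $O(t^2)$. Equation~\eqref{e:min} for both signs of $t$ therefore requires
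\begin{align}
\Lambda=\frac\pi4c_0^2A(\bn),\label{e:griffith}
\end{align}
and the terms proportional to $X_t$ cancel identically.

Define $w=-\zeta/2\sqrt X$ on $X>0$, and let $c(q)$ be the transform of $-\sqrt\pi\,\zeta(0,Y)/2$. The bracket above, shifted by $X_t$ and divided by $t$, tends to $w+\zeta(0,Y)/2\sqrt X$ in the $H^{1/2}$ seminorm. Also $\partial_Y(h_0\circ\Psi)/t\to\partial_Yw$ in $L^{4/3}$. So the left side of Eq.~\eqref{e:min} is $c_0^2A(\bn)t^2I+o(t^2)$, with
\begin{align}
I=\int\frac{dp\,dq}{(2\pi)^2}\Bigl[|s^{1/2}\hat w-c|^2+B|\hat w|^2\Bigr].\label{e:I}
\end{align}
The integrand equals $|\tilde A_+\hat w-c|^2+2{\rm Re}\,[c^*(\tilde A_+-s^{1/2})\hat w]$. The function $(\tilde A_+-s^{1/2})\hat w$ is analytic for ${\rm Re}\,s>0$, and by Eq.~\eqref{e:expand} it behaves as $c(\rho-\frac12)|q|/s+O(s^{-2})$. Closing the contour gives
\begin{align}
I=\int\frac{dp\,dq}{(2\pi)^2}|\tilde A_+\hat w-c|^2+\Bigl(\rho-\frac12\Bigr)\int\frac{dq}{2\pi}|q||c|^2.\label{e:I2}
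\end{align}

Choose a real, even, nonzero $c\in C_c^\infty(\mathbb R\setminus\{0\})$ and $\hat w=c/\tilde A_+$. By Eq.~\eqref{e:laplace}, this corresponds to a $\zeta$ that is smooth and rapidly decreasing on $X\ge0$. The norms that control Eq.~\eqref{e:I} converge when $\zeta$ is cut off at large distances. So the first term of Eq.~\eqref{e:I2} can be made arbitrarily small, which gives Eq.~\eqref{e:stiff} when $\Lambda=1$. As $I\ge0$, we need $\rho\ge\frac12$, which is Eq.~\eqref{e:allowed}. A tangent at a tip would have its normal along $z$ and $A(\bn)=\sqrt\kappa$. This proves Theorem 2(a).

\emph{Ellipsoids--} If $h\sim c_1\sqrt X$ at a rim point, then $c_0^2=\Lambda c_1^2$, and Eq.~\eqref{e:griffith} gives $c_1^2A(\bn)=4/\pi$. For an ellipsoid, $c_1^{-4}$ is a quadratic form in $\bn$. But $A(\bn)^2$ contains a fourth angular harmonic unless $\kappa=1$. This completes Theorem 2(c).

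\section{Absence of corners\label{s:corner}}
Suppose that the origin is a corner with tangent sector $\Gamma$. Choose $\bn$ so that $\Gamma\setminus\{0\}\subset\{X>0\}$ and
\begin{align}
(1-\rho)^2+\tau^2<\tfrac14.\label{e:disk}
\end{align}
At a tip with $\kappa<4$ this is possible with $\bn$ close to the $z$ axis, where $\rho=\kappa^{-1/2}$ and $\tau=0$. For $\kappa<9/4$ every $\bn$ obeys Eq.~\eqref{e:disk}, because the trace condition $1+\rho^2+\tau^2=\rho(\kappa^{1/2}+\kappa^{-1/2})$ puts $\rho+i\tau$ on the circle with diameter $[\kappa^{-1/2},\kappa^{1/2}]$.

The idea is that $A_+$ then obeys a maximum principle, even if $A$ does not. Write
\[A_+=(s+|q|)^{1/2}+[(\rho-1)|q|+i\tau q](s+|q|)^{-1/2}\]
and use that $e^{-|q|X}$ is the transform of $X/\pi(X^2+Y^2)$. This gives
\begin{align}
A_+f(\br)&=\int_{X'>0}d\br'\,[f(\br)-f(\br-\br')]\,\Pi(\br'),\label{e:levy}\\
\Pi&=\frac{(3-2\rho)X^2+4\tau XY+(2\rho-1)Y^2}{2\pi^{3/2}X^{1/2}(X^2+Y^2)^2}.\notag
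\end{align}
Equation~\eqref{e:disk} is precisely the condition for the numerator to be positive definite.

\emph{A barrier--} Let $\cG$ have transform $1/A_+$. By Eq.~\eqref{e:laplace} it is supported in $X\ge0$, real-analytic for $X>0$, homogeneous of degree $-\frac32$, and $O(r^{-3/2})$. It is non-negative, because $1/A_+=\int_0^\infty e^{-tA_+}dt$, and $e^{-tA_+}$ is the transform of a probability measure by the L\'evy-Khintchine formula.

Let $\chi$ be a smooth angular cutoff, equal to $1$ near $\Gamma$ and supported in a slightly larger sector inside $X>0$. Since $A_+\cG=0$ for $X>0$, on $\Gamma\setminus\{0\}$ we have
\[A_+(\chi\cG)=\int d\br'\,[(1-\chi)\cG](\br-\br')\,\Pi(\br')>0.\]
By homogeneity and continuity there is $\gamma\in(0,\frac12)$ such that $A_+(r^{-\gamma}\chi\cG)\ge cr^{-2-\gamma}$ on $\Gamma$. Let $\Phi(\br)$ be a smooth average of $r^{-\gamma}\chi\cG$ over the points $\br+\bv$, with $\bv$ in a small disk inside $\Gamma$. Then $\Phi\ge0$ is smooth and $O((1+r)^{-3/2-\gamma})$, and by convexity of $\Gamma$,
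\begin{align}
A_+\Phi\ge c(1+r)^{-2-\gamma}\quad\text{on }\Gamma.\label{e:barrier}
\end{align}

\emph{A subsolution--} Take $H$ from Lemma 5 with $\theta=(3+\gamma)/2$, and put $v=A_+H$. Because $A_+$ is causal and $H$ is supported in $\Gamma$, $v$ equals $A_+(\chi_LH)$ for $X<cL$. So Eq.~\eqref{e:H} gives
\begin{align}
\|v\|_{L^2(X<L)}\le CL^{1+\gamma/2}.\label{e:v}
\end{align}
For compactly supported $\varphi$, the $L^2$ norm of $A_+\varphi$ on $L<X<2L$ is $O(L^{-3/2})$. Hence $\langle v,A_+\varphi\rangle$ converges, and equals $\langle H,A\varphi\rangle/A(\bn)$ by Eq.~\eqref{e:WH}. Thus $A_+^\dagger v=0$ inside $\Gamma$. Outside $\Gamma$, Eq.~\eqref{e:levy} gives $v\le0$.

Let $u=\max(v,0)$, which is supported in $\Gamma$. We claim that
\begin{align}
\langle u,A_+\varphi\rangle\le0\quad\text{for all }0\le\varphi\in C_c^\infty(\mathbb R^2).\label{e:sub}
\end{align}
For $\varphi$ supported outside $\Gamma$ this follows from Eq.~\eqref{e:levy}. For $\varphi$ supported inside $\Gamma$ it is Kato's inequality. Indeed, after mollifying $v$, positivity of $\Pi$ gives $A_+^\dagger u\le A_+^\dagger v=0$ where $v>0$, and $A_+^\dagger u\le0$ elsewhere, and the mollifier can then be removed. Finally, a line has zero $H^{1/2}$ capacity. Logarithmic cutoffs therefore approximate a general $\varphi\ge0$ in $H^{1/2}$ by non-negative functions that vanish near the edges of $\Gamma$. This proves the claim.

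\emph{Contradiction--} Put $\varphi=\chi_L\Phi$ in Eq.~\eqref{e:sub}. The function $A_+[(1-\chi_L)\Phi]$ vanishes for $X<cL$ and is $O(r^{-2-\gamma})$ on $\Gamma$. By Eq.~\eqref{e:v} its pairing with $u$ is $O(L^{-\gamma/2})$. Letting $L\to\infty$ gives $\langle u,A_+\Phi\rangle\le0$, so $u=0$ by Eq.~\eqref{e:barrier}.

Thus $v\le0$ everywhere. Since $\cG\ge0$ is causal, $\chi_LH=\cG*A_+(\chi_LH)\le0$ for $X<cL$. As $L$ is arbitrary and $H\ge0$, this forces $H=0$, contrary to Lemma 5. This proves Theorem 2(b).

\end{document}
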